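\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,array,float}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem*{teA}{Theorem A}
\newtheorem*{teB}{Theorem B}
\newtheorem*{teC}{Theorem C}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lm}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
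\theoremstyle{definition}
\newtheorem{de}[te]{Definition}

\begin{document}

\title[Berger integrals and even Clifford structures]{Berger integrals and the characteristic polynomial\\ of even Clifford structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parton and Piccinni identified Berger's $\Spin9$-invariant $8$-form with a coefficient of the characteristic polynomial of the matrix $\psi$ of K\"ahler forms. We extend their theorem to even Clifford structures of any rank $r\ge5$ and dimension $N$. We express a Berger integral of degree $N/2$ through the coefficients of $\det(tI-\psi)$, and we list all the coefficients that vanish. We then find the exact degree of the first relation among the coefficients, for all but finitely many Clifford modules. If $r\neq8,12,16$ and $N\ge8r^4$, this degree is $N/2+4$, and the relation is unique and explicit.
\end{abstract}

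\maketitle
\tableofcontents

\section{Introduction}

The group $\Spin9$ preserves an $8$-form on $\RR^{16}=\OO^2$, unique up to scale \cite{BG}. M.~Berger \cite{Be} obtained it as an average
\begin{equation}\label{berger}
\Phi_{\Spin9}=c\int_{\OO P^1}p_l^*\nu_l\,dl
\end{equation}
of the volume forms of the octonionic lines, pulled back by the orthogonal projections $p_l$. A $\Spin9$-structure also carries a skew-symmetric $9\times9$ matrix $\psi$ of K\"ahler $2$-forms. The main theorem of M.~Parton and P.~Piccinni in \cite{PP} states that, for $c=110880/\pi^4$,
\begin{equation}\label{pp}
\det(tI-\psi)=t^9+\tau_4(\psi)t^5+\tau_8(\psi)t,\qquad \tau_4(\psi)=360\,\Phi_{\Spin9}.
\end{equation}

M.~Castrill\'on L\'opez, P.~Gadea and I.~Mykytyuk \cite{CGM2} showed that \eqref{pp} is equivalent to their own expression of $\Phi_{\Spin9}$ in \cite{CGM}, and J.~Kotrbat\'y \cite{Ko} found an octonionic formula that gives all its terms without a computer. The matrix $\psi$ is defined for every even Clifford structure in the sense of A.~Moroianu and U.~Semmelmann \cite{MS}. In rank $r$ and dimension $N$ one thus has canonical forms $\tau_{2k}(\psi)$ of degree $4k$:
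\[
\det(tI-\psi)=t^r+\tau_2(\psi)t^{r-2}+\tau_4(\psi)t^{r-4}+\cdots.
\]
The forms $\tau_2(\psi)$ and $\tau_4(\psi)$ have been studied for $N\le16$ in \cite{PPV,BP}, and on the Rosenfeld planes, where $(r,N)=(10,32),(12,64),(16,128)$, in \cite{PP2,Pi}. In particular $\tau_2(\psi)$ is known to vanish for $(r,N)=(8,8)$ and $(16,128)$. On the tangent spaces of the symmetric spaces listed in \cite{MS}, the identities among the $\tau_{2k}(\psi)$ are governed by Borel's presentation of the cohomology. For $r\ge9$ this applies to only four modules.

In this paper $r\ge5$ and $N$ are arbitrary. Our first result is the integral formula. Each oriented $4$-plane $\Pi\subset\RR^r$ determines an oriented subspace $\ell_\Pi\subset\RR^N$ of dimension $N/2$, the $(-1)$-eigenspace of its Clifford volume element. With the invariant probability measure on these planes, we define the \emph{Berger form}
\[
\Psi=\int_{\widetilde{\mathrm{Gr}}_4(\RR^r)}p_{\ell_\Pi}^*\nu_{\ell_\Pi}\,d\Pi\ \in\ \Lambda^{N/2}\RR^N .
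\]
Put $\sum_jh_jz^j=(1-\tau_2z+\tau_4z^2-\cdots)^{-1}$, $h_{-1}=0$, and
\begin{equation}\label{Bj}
B_j=\sum_{\substack{a+b=j\\ a\ge b\ge0}}\frac{(a-b+1)\,(r-2)!\,(r-4)!}{(r-2+2a)!\,(r-4+2b)!}\,(h_ah_b-h_{a+1}h_{b-1}).
\end{equation}

\begin{teA}
One has $\Psi=4^{-N/8}B_{N/8}(\psi)$, and $B_j(\psi)=0$ for $j>N/8$. If $r\ne8$, then $\Psi\ne0$.
\end{teA}

For $(r,N)=(5,8)$ the $\ell_\Pi$ are the quaternionic lines of $\HH^2$. For $(9,16)$ they are not the octonionic lines, but the two averages are proportional, and we recover \eqref{pp} with its constants in Corollary~\ref{co:spin9}.

Our second result shows how rare the missing terms in \eqref{pp} are.

\begin{teB}
Let $1\le k\le r/2$ and $4k\le N$. Then $\tau_{2k}(\psi)=0$ if and only if
\[
(r,N,2k)=(8,8,2),\quad(9,16,2),\quad(9,16,6)\quad\text{or}\quad(16,128,2).
\]
\end{teB}

Our third and main result concerns all polynomial identities among the coefficients. A \emph{relation of degree $2d$} is a nonzero $\mathrm{SO}(r)$-invariant polynomial $P$ on $\mathfrak{so}(r)$, homogeneous of degree $d$, such that the $2d$-form $P(\psi)$ is zero. Let $\varrho$ be the least rank of a nontrivial real combination of the K\"ahler forms. By Lemma~\ref{lm:rank}, $\varrho=N/2$ unless $r=8,12,16$. In these three ranks $\varrho=\min\{N/2,\,N-\gamma_rN_+\}$, where $\gamma_r=\frac34,\frac58,\frac{35}{64}$ and $N_+$ is the dimension of the larger half-spin component.

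\begin{teC}
For all but finitely many even Clifford modules of rank at least $5$, the lowest degree of a relation is the least multiple of $4$ greater than $\varrho$.

If $r\ne8,12,16$ and $N\ge8r^4$, which is always the case for $r\ge51$, this degree is $N/2+4$, and the only relations of this degree are the multiples of $B_{N/8+1}$.
\end{teC}

Under the latter hypothesis the coefficients are therefore free up to the middle degree, and the expression of $\Psi$ in Theorem~A is the only possible one. For $r\ne20,24,28,32$, Theorem~\ref{te:main} also counts the relations in all degrees up to $5N/8-r^4+4$. Exceptions to Theorem~C do exist, among them $(9,16)$ and $(16,128)$. We do not determine their full list, nor the relations in all degrees; Proposition~\ref{pr:top} shows that our description of the relations fails near the top degree.

Section~\ref{sec:prel} translates the problem into one about the span of the Pfaffians of a linear space of matrices. For a torus this span was determined by A.~Postnikov, B.~Shapiro and M.~Shapiro \cite{PSS}. Section~\ref{sec:berger} contains the integral formula, and Section~\ref{sec:low} the computations needed in low dimensions. In Section~\ref{sec:pf} we pass from the torus to the whole group, losing $2r^2$ polynomial degrees. This step is a theorem of Brian\c con--Skoda type \cite{BS}, which we prove with the weighted integral formulas of B.~Berndtsson and M.~Andersson \cite{BA,An}. The lost degrees are recovered in Section~\ref{sec:twisted} by means of twisted Berger integrals, and Section~\ref{sec:main} completes the proofs. Table~\ref{symbols} collects the recurring symbols.

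\begin{table}[H]
\centering
\begin{tabular}{|c|p{.76\textwidth}|}
\hline
\textbf{Symbol}&\textbf{Meaning}\\ \hline
$n$, $\kappa$&The integers $\lfloor r/2\rfloor$ and $2r^2$.\\ \hline
$G$, $\g$, $\ttt$, $\cW$&$\Spin r$, its Lie algebra, a Cartan subalgebra, the Weyl group.\\ \hline
$\mu_a$, $m(Z)$&The weights, see \eqref{weights}, and half the rank of $\psi_Z$.\\ \hline
$\cA$, $\cP$, $\cC$&Invariant polynomials, the span of the Pfaffians, and $\cA\cap\cP$.\\ \hline
$H$, $Z_+$&The directions of small rank, see Lemma~\ref{lm:rank}.\\ \hline
\end{tabular}
\caption{Symbols used throughout.}\label{symbols}
\end{table}

\section{Preliminaries and notations}\label{sec:prel}

Theorems A, B and C are pointwise statements, so we work on one Euclidean space $V=\RR^N$.

\begin{de}
An \emph{even Clifford structure of rank $r$} on $V$ is a representation of $\mathrm{Cl}^0(\RR^r)$ in which the products $e_\alpha e_\beta$, $\alpha\ne\beta$, act as skew-symmetric endomorphisms $J_{\alpha\beta}$. We call $V$ a \emph{module}, and set $\psi_{\alpha\beta}=\langle J_{\alpha\beta}\,\cdot,\cdot\rangle$ and $\psi_{\alpha\alpha}=0$.
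\end{de}

We take $e_\alpha^2=1$; the opposite convention only changes the sign of $\psi$. The following facts can be found in \cite{LM}. The irreducible modules have dimension $8,8,8,8,16,32,64,64$ for $r=5,\dots,12$, and the dimension is multiplied by $16$ when $r$ increases by $8$. For $r\equiv2,\dots,6\pmod 8$ they admit an invariant orthogonal complex structure. There is one irreducible module if $4\nmid r$. If $4\mid r$ there are two, $S_+$ and $S_-$, and we label them so that the isotypic components $V_\pm$ of $V$ have dimensions $N_+\ge N_-$.

The group $G=\Spin r$ acts on $V$, and all integrals over $G$ refer to the Haar probability measure. We view $\g$ as the space of skew-symmetric matrices $X$, with orthonormal coordinates $X_{\alpha\beta}$, $\alpha<\beta$, and we put $J_X=\sum_{\alpha<\beta}X_{\alpha\beta}J_{\alpha\beta}$ and $\psi_X=\sum_{\alpha<\beta}X_{\alpha\beta}\psi_{\alpha\beta}$. The standard Cartan subalgebra $\ttt$ has coordinates $x_i=X_{2i-1,2i}$, $1\le i\le n$. It splits $V$ into orthogonal planes with area forms $u_a$, and
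\begin{equation}\label{weights}
\psi_x=\sum_{a=1}^{N/2}\mu_a(x)\,u_a,\qquad \mu_a(x)=\pm x_1\pm\dots\pm x_n\qquad(x\in\ttt).
\end{equation}
Among the $N$ forms $\pm\mu_a$, each sign vector occurs $2^{-n}N$ times if $4\nmid r$. If $4\mid r$, it occurs $2^{1-n}N_+$ or $2^{1-n}N_-$ times, according to the product of its signs. For $Z\in\ttt$ let $m(Z)$ be the number of $a$ with $\mu_a(Z)\ne0$, so that $\varrho=2\min_{Z\ne0}m(Z)$. Set $H=(1,1,0,\dots,0)$; then $m(H)=N/4$.

\begin{lm}\label{lm:rank}
Let $Z\in\ttt$ be nonzero and not $\cW$-conjugate to a multiple of $H$. If $4\nmid r$, then $\dim\ker J_Z\le3N/8$.

If $4\mid r$, put $\gamma_r=2^{1-n}\binom n{n/2}$. There is $Z_+\in\{\pm1\}^n$ such that $\ker J_{Z_+}$ lies in $V_+$ and has dimension $\gamma_rN_+$. Unless $Z$ is conjugate to a multiple of $Z_+$,
\[
\dim\ker J_Z\le\max\{3N/8,\ \gamma_rN_+-2^{-n}N\}.
\]
\end{lm}

\begin{proof}
We use the argument of Erd\H os \cite{Er}. If $Z$ has $k$ nonzero coordinates, the choices of their $k$ signs with $\sum\pm Z_i=0$ form an antichain. By Sperner's theorem there are at most $\binom k{\lfloor k/2\rfloor}$ of them. If $k<n$ or $4\nmid r$, all choices occur equally often. The proportion of zeros is then at most $3/8$ for $k\ge3$, and there are no zeros for $k\le2$ by the assumption on $Z$.

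Let $k=n$ and $4\mid r$. Equality in Sperner's bound holds only for the middle layer, that is, when all $|Z_i|$ are equal. Such vectors form two $\cW$-orbits up to scale. For one the kernel lies in $V_+$ and has dimension $\gamma_rN_+$; for the other it has dimension $\gamma_rN_-\le3N/8$. In the remaining cases the dimension is at most $(\binom n{n/2}-1)2^{1-n}N_+$.
\end{proof}

The numbers $\gamma_r$ decrease, with $\gamma_{20}=63/128$ and $\gamma_{36}<3/8$. This gives the value of $\varrho$ stated in the Introduction.

Let $\cA=\bigoplus\cA_d$ be the algebra of invariant polynomials on $\g$, identified with $\RR[\ttt]^\cW$. It is freely generated by the elementary symmetric functions $\tau_2,\dots,\tau_{2n}$ of $x_1^2,\dots,x_n^2$, with $\tau_{2n}$ replaced by $\Pf=x_1\cdots x_n$ if $r$ is even. Let $s_\lambda$ denote the Schur polynomials in $x_1^2,\dots,x_n^2$. Thus $\tau_{2k}=s_{1^k}$ and $s_{(a,b)}=h_ah_b-h_{a+1}h_{b-1}$.

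Polynomials on $\g$ carry the scalar product $(P,F)=(P(\partial)F)(0)$. If $\varpi$ is the product of the positive roots, Harish-Chandra's formula \cite{HC} states that
\begin{equation}\label{hc}
(P(\partial)F)|_\ttt=\varpi^{-1}\,P|_\ttt(\partial)\,(\varpi F|_\ttt)\qquad(P,F\in\cA).
\end{equation}
Hence $(P,F)=(\varpi P,\varpi F)_\ttt/(\varpi,\varpi)_\ttt$. Since $\varpi s_\lambda=\det(x_j^{2\lambda_i+r-2i})$, the $s_\lambda$ are orthogonal to each other and to the $\Pf\cdot s_\mu$, and
\begin{equation}\label{norm}
(s_\lambda,s_\lambda)=\prod_{i=1}^n\frac{(r-2i+2\lambda_i)!}{(r-2i)!},\qquad\text{in particular}\qquad(\tau_{2k},\tau_{2k})=\frac{r!}{(r-2k)!}.
\end{equation}
These formulas hold for every $r\ge3$.

Let $\cP$ be the space of polynomials $X\mapsto\langle e^{\psi_X},b\rangle$ with $b\in\Lambda V$, that is, the span of the Pfaffians of the principal submatrices of $J_X$. It is graded, and stable under $G$ and under differentiation. Put $\cC=\cA\cap\cP$. From
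\begin{equation}\label{dual}
\langle P(\psi),b\rangle=\bigl(P,\langle e^{\psi_X},b\rangle\bigr)
\end{equation}
we obtain, by averaging $b$ over $G$:

\begin{pr}\label{pr:dual}
A polynomial $P\in\cA_d$ satisfies $P(\psi)=0$ if and only if it is orthogonal to $\cC_d$.
\end{pr}

For a polynomial $F$ on $\ttt$, let $\deg_ZF$ be the degree in $t$ of $F(x+tZ)$. By \eqref{weights},
\begin{equation}\label{growth}
\deg_ZF\le m(Z)\qquad\text{for all }F\in\cC,\ Z\in\ttt.
\end{equation}
Theorem~C will follow from a converse to \eqref{growth}.

\section{The Berger form of an even Clifford structure}\label{sec:berger}

Let $f_1,\dots,f_4$ be a positive orthonormal basis of $\Pi$. The product $f_1f_2f_3f_4$ acts on $V$ as a symmetric traceless involution $J_\Pi$. We orient $\ell_\Pi=\ker(J_\Pi+\Id)$ by the complex structure $f_1f_2$, and abbreviate $\nu_\Pi=p_{\ell_\Pi}^*\nu_{\ell_\Pi}$. For $\Pi_0=\langle e_1,\dots,e_4\rangle$, the endomorphism $J_H=J_{12}+J_{34}$ equals $2J_{12}$ on $\ell_{\Pi_0}$ and vanishes on its orthogonal complement. Therefore
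\begin{equation}\label{power}
\frac{\psi_H^{N/4}}{(N/4)!}=4^{N/8}\,\nu_{\Pi_0},\qquad \psi_H^{N/4+1}=0.
\end{equation}

\begin{pr}\label{pr:berger}
One has $\Psi=4^{-N/8}B_{N/8}(\psi)$ and $B_j(\psi)=0$ for $j>N/8$. There is a relation in every degree $4j>\varrho$.
\end{pr}

\begin{proof}
For $0\ne Z\in\ttt$ consider the nonzero invariant polynomial
\[
B_{j,Z}(X)=\frac1{(2j)!}\int_G\langle X,gZ\rangle^{2j}dg,\qquad\text{for which}\qquad B_{j,Z}(\psi)=\frac1{(2j)!}\int_G\psi_{gZ}^{2j}\,dg.
\]
It is a relation as soon as $2j>m(Z)$. It satisfies $(P,B_{j,Z})=P(Z)$ for all $P\in\cA_{2j}$. Now $s_{(a,b)}(H)=a-b+1$, while $\Pf$ and the $s_\lambda$ with more than two rows vanish at $H$. So \eqref{norm} gives $B_{j,H}=B_j$, and \eqref{power} finishes the proof.
\end{proof}

\section{Low dimensions}\label{sec:low}

We derive two exact formulas for single coefficients. They are valid in any dimension, and will cover the modules that are too small for Section~\ref{sec:pf}.

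\subsection*{Modules with an invariant complex structure}
Let $U$ be a module of rank $r\ge3$ and dimension $4q$, with an invariant orthogonal complex structure whose K\"ahler form is $\omega$. We choose the planes in \eqref{weights} so that $\omega=\sum u_a$. By $\cW$-invariance,
\begin{equation}\label{char}
\sum_ae^{\mu_a(x)}=2q\prod_i\cosh x_i+c\prod_i\sinh x_i
\end{equation}
for a constant $c$. Here $c=0$ if $r$ is odd, and $c=\pm2q$ if $U$ is a multiple of one complex half-spin module. Let $E_j=1,1,5,61,1385,50521,2702765,\dots$ be defined by $\sec t=\sum_{j\ge0}E_jt^{2j}/(2j)!$.

\begin{pr}\label{pr:complex}
For $0\le k\le n$ one has $\langle\tau_{2k}(\psi),e^\omega\rangle=\frac{r!}{(r-2k)!}\,a_k$, where
\begin{equation}\label{ak}
a_k=[z^k]\exp\Bigl(-q\sum_{j\ge1}\frac{E_j}jz^j\Bigr)+\frac{c^2\,(n-1)!^2}2\,\delta_{kn}.
\end{equation}
If $q\ge2$ is a power of $2$, $c\in\{0,\pm2q\}$ and $k\le q$, then $a_k/\binom qk\equiv(-1)^k\pmod4$ in the $2$-adic integers. In that case $\tau_{2k}(\psi)\ne0$.
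\end{pr}

\begin{proof}
By \eqref{norm} and \eqref{dual}, $a_k$ is the coefficient of $s_{1^k}$ in $F=\langle e^{\psi_x},e^\omega\rangle=\prod_a(1+\mu_a)$. Write $\prod_i\cosh(tx_i)=\sum C_jt^{2j}/(2j)!$. By \eqref{char},
\[
\log F=-q\sum_{j\ge1}C_j/j\pm c\,(n-1)!\,\Pf+\cdots,
\]
where the omitted terms have degree $>n$ and are odd in each $x_i$. Up to degree $2n$, the part of $F$ that is even in each $x_i$ is thus $\exp(-q\sum C_j/j)+\frac12c^2(n-1)!^2\tau_{2n}$. The coefficient of $s_{1^k}$ in a symmetric function of degree $k$ is its value under the homomorphism sending the $j$-th power sum to $(-1)^{j-1}$. This homomorphism sends $\sum_i\log\cosh(tx_i)$ to $-\log\cos t$, hence $C_j$ to $E_j$. This proves \eqref{ak}.

Let $\ord$ be the $2$-adic valuation, and let $k\ge1$. The first term of \eqref{ak} is a sum over the partitions $k=j_1+\dots+j_i$. Each summand is $E_{j_1}\cdots E_{j_i}$ times $w^{-1}\prod_s(-q/j_s)$, where $w$ divides $i!$. Some part has $\ord j_s\le\ord k$, the other parts have $\ord(q/j_s)\ge1$, and $\ord w\le i-1$. So every summand has valuation at least $\ord(q/k)=\ord\binom qk$. The recursion $\sum_i(-1)^i\binom{2j}{2i}E_i=0$ gives $E_j\equiv1\pmod4$, and replacing every $E_j$ by $1$ turns the exponential into $(1-z)^q$. Finally, the second term of \eqref{ak} is divisible by $4q$.
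\end{proof}

\subsection*{The quaternionic subspace $\ell_{\Pi_0}$}
Let $V$ be any module of rank $r\ge7$, and put $q=N/8$ and $\ell=\ell_{\Pi_0}$. The endomorphisms $J_{12},J_{13},J_{14}$ make $\ell$ a quaternionic space, with K\"ahler forms $\omega_1,\omega_2,\omega_3$ and $4$-form $\Omega=\sum\omega_i^2$. The $J_{\alpha\beta}$ with $\alpha,\beta\ge5$ make $\ell$ a module of rank $r-4$, with invariant complex structure $J_{12}$. Let $a_j$ be the numbers \eqref{ak} of this module, and set
\[
\beta_j=\binom{r-4}{2j}\binom{2q+1}{2j}^{-1}a_j\qquad(j\le q),
\]
with $\beta_j=0$ for $j<0$ and for $j>n-2$.

\begin{pr}\label{pr:quat}
For $k\le q$,
\begin{equation}\label{three}
\tau_{2k}(\psi)|_\ell\wedge\Omega^{q-k}=(2q+1)!\,(\beta_k+2\beta_{k-1}+\beta_{k-2})\,\nu_\ell .
\end{equation}
Moreover, $\tau_2(\psi)=0$ if and only if $N=r^2-9r+16$.
\end{pr}

\begin{proof}
For $\alpha\le4<\beta$ the endomorphism $J_{\alpha\beta}$ anticommutes with $J_{\Pi_0}$, so $\psi|_\ell$ is block diagonal. On $\ell$ we have $J_{34}=J_{12}$, $J_{24}=-J_{13}$ and $J_{23}=J_{14}$, so the first block has characteristic polynomial $(t^2+\Omega)^2$. If $\tau'_{2j}$ are the coefficients of the second block, then
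\[
\tau_{2k}(\psi)|_\ell=\tau'_{2k}+2\Omega\wedge\tau'_{2k-2}+\Omega^2\wedge\tau'_{2k-4}.
\]
The $\tau'_{2j}$ are invariant under the unit quaternions, and the average of $\omega_1^{2i}$ under this group is $\Omega^i/(2i+1)$. Hence
\[
\tau'_{2j}\wedge\Omega^{q-j}=(2q-2j+1)\,\tau'_{2j}\wedge\omega_1^{2q-2j}=(2q-2j+1)!\,\langle\tau'_{2j},e^{\omega_1}\rangle\,\nu_\ell=(2q+1)!\,\beta_j\,\nu_\ell ,
\]
which proves \eqref{three}.

Since $\tau_2$ is a multiple of $B_{1,H}$, the number $|\tau_2(\psi)|^2$ is a positive multiple of $\langle\tau_2(\psi)|_\ell,\omega_1^2\rangle$. By the same averaging it is a positive multiple of $\beta_1+2\beta_0$. As $a_1=-q$, this equals $(N-r^2+9r-16)/(4q+2)$.
\end{proof}

\begin{co}\label{co:mid}
If $r\in\{15,16,17,23,24,25\}$, then $\tau_{2k}(\psi)\ne0$ for $2\le k\le n$.
\end{co}

\begin{proof}
By restriction we may assume that $V$ is irreducible. For $r=17,25$, the forms $\psi_{\alpha r}$ vanish on an eigenspace of $J_{12}J_{34}\cdots J_{r-2,r-1}$, which is a module of rank $r-1$. So only $r=15,16,23,24$ remain, with $q=16,16,256,256$.

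Put $u=r-2k$ and $v=2k$. Since $\binom{2q+1}{2j}/\binom qj=\prod_{i=1}^j\frac{2q+3-2i}{2i-1}\equiv1\pmod4$, Proposition~\ref{pr:complex} shows that $\beta_j$ is $(-1)^j\binom{r-4}{2j}$ times a $2$-adic integer congruent to $1$ modulo $4$. Therefore, modulo $4$,
\[
\frac{(-1)^ku!\,v!}{24\,(r-4)!}(\beta_k+2\beta_{k-1}+\beta_{k-2})\equiv\binom u4+\binom u2\binom v2+\binom v4=\binom r4-v\binom u3-u\binom v3 .
\]
Note that $4\mid\binom w3$ for even $w$. For $r=15,23$ the right-hand side is odd, and for $r=24$ it is congruent to $\binom{24}4\equiv2$.

For $r=16$ the module $\ell$ has rank $12$ and $c=\pm32$, and \eqref{ak} gives
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\ \hline
a_j&1&-16&88&-368&-1924&-95888&2337192\\
899\,\beta_j&899&-1798&957&-276&-185/3&-922/15&681/115
\end{array}
\]
For $k=2,\dots,8$ the sums $\beta_k+2\beta_{k-1}+\beta_{k-2}$ are nonzero, with signs $-,-,+,-,-,-,+$.
\end{proof}

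\subsection*{Dimensions $8$ and $16$}
By \eqref{dual}, for $P\in\cA_{N/2}$ the form $P(\psi)$ is $(P,\prod\mu_a)$ times a unit volume form. For $(r,N)=(8,8)$ one has, up to sign,
\[
\textstyle\prod\mu_a=\sum x_i^4-2\sum_{i<j}x_i^2x_j^2\pm8\Pf=s_2-3s_{11}\pm8\Pf,
\]
and for $(7,8)$ the same holds without the last term. Thus $\tau_4(\psi)\ne0$ in both cases, and
\begin{equation}\label{5040}
|\tau_4(\psi)|=3\cdot8!/4!=5040\qquad\text{for }(r,N)=(8,8).
\end{equation}
For $S_+\oplus S_-$ in rank $8$, and for $(9,16)$, one has up to sign
\begin{equation}\label{sixteen}
\textstyle\prod\mu_a=(s_2-3s_{11})^2-64s_{1111}=s_4-5s_{31}+10s_{22}+3s_{211}-55s_{1111}.
\end{equation}
So $\tau_8(\psi)\ne0$ in both cases. In rank $8$, the scalar product of \eqref{sixteen} with $\tau_2\tau_6=s_{211}+s_{1111}$ is $(3\cdot90-55\cdot2)(\tau_6,\tau_6)$, so that $\tau_6(\psi)\ne0$ as well.

\begin{co}[Parton--Piccinni]\label{co:spin9}
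Let $(r,N)=(9,16)$. Then $\tau_2(\psi)=\tau_6(\psi)=0$, and the mean of $p_l^*\nu_l$ over the suitably oriented octonionic lines is $-7\Psi=\tau_4(\psi)/47520$.
\end{co}

\begin{proof}
Proposition~\ref{pr:quat} gives $\tau_2(\psi)=0$. Modulo $\tau_2$, formula \eqref{Bj} reads
\[
B_2=\Bigl(\frac1{3024}-\frac3{7920}\Bigr)\tau_4=-\frac{\tau_4}{20790},\qquad B_3=\frac{7!}{11!}\Bigl(\frac4{156}-\frac2{42}\Bigr)\tau_6 .
\]
Hence $\tau_6(\psi)=0$ and $\Psi=-\tau_4(\psi)/332640$. In \eqref{three} we have $(\beta_0,\beta_1,\beta_2)=(1,-2,-3)$, so $\langle\tau_4(\psi),\Psi\rangle=-720$ and $|\tau_4(\psi)|^2=720\cdot332640$.

An eigenspace of $J_{12}J_{34}J_{56}J_{78}$ is an octonionic line. The $\psi_{\alpha9}$ vanish on it, so by \eqref{5040} it can be oriented in such a way that $\tau_4(\psi)$ takes the value $5040$. The mean of $p_l^*\nu_l$ is its orthogonal projection on the invariant $8$-forms, which form a line \cite{BG}. It is therefore $5040\,\tau_4(\psi)/|\tau_4(\psi)|^2$.
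\end{proof}

The measure in \eqref{berger} has total mass $\pi^4/840$, and $47520=360\cdot110880/840$. So this is \eqref{pp}.

\section{The Pfaffians of the K\"ahler forms}\label{sec:pf}

The next statement does not involve Clifford algebras. The point is that the exponent does not depend on $N$.

\begin{te}\label{te:division}
Let $A(\zeta)$ be a complex skew-symmetric $N\times N$ matrix depending linearly on $\zeta\in\CC^D$, and let $\Delta(\zeta)=\det(1+A(\zeta)A(\zeta)^*)^{1/4}$. Every polynomial $F$ with
\[
|F(\zeta)|\le \mathrm{const}\cdot\Delta(\zeta)\,(1+|\zeta|)^{-4D-1}
\]
is a linear combination of the Pfaffians of the principal submatrices of $A$, the empty one included.
\end{te}

\begin{proof}
We recall the weighted formula of \cite{An}. Fix $z\in\CC^D$, let $\delta$ be the contraction with $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$, and let $\nabla=\delta-\bar\partial$. This is an antiderivation of square zero. If $w=w_{0,0}+\dots+w_{D,D}$ is a smooth form with $\nabla w=0$ and $w_{0,0}(z)=1$, then for $R>|z|$
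\begin{equation}\label{repr}
F(z)=\int_{|\zeta|<R}Fw+\int_{|\zeta|=R}F\,u\wedge w .
\end{equation}
Here $u$ is the full Bochner--Martinelli form. It is bounded outside any neighbourhood of $z$ and satisfies $\nabla u=1-[z]$, so that \eqref{repr} is Stokes' theorem.

Write $A=A(\zeta)$, and define
\[
Q=(1+AA^*)^{-1/2},\qquad B=A^*Q^2,\qquad C=\begin{pmatrix}1&B/2\end{pmatrix},\qquad K=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The matrix $B$ is skew-symmetric. Both $B$ and $\bar\partial B=(1+A^*A)^{-1}dA^*\,Q^2$ are bounded on $\CC^D$. Let $\theta=-\frac1{2\pi i}C^{T}dA\,C$, a skew-symmetric $2N\times2N$ matrix of $(1,0)$-forms, and put
\[
w=\frac{\Pf(K+\nabla\theta)}{\Pf K},\qquad K+\nabla\theta=\Sigma-\bar\partial\theta,\qquad\Sigma=K+C^{T}A(z-\zeta)\,C .
\]
The entries of $K+\nabla\theta$ are $\nabla$-closed even forms. Hence $\nabla w=0$, and clearly $w_{0,0}(z)=1$.

We estimate $w$ for fixed $z$. With $T=\left(\begin{smallmatrix}1&-B/2\\0&1\end{smallmatrix}\right)$, and using $1+A(z-\zeta)B=(Q+A(z)A^*Q)Q$, we have
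\[
T^{T}\Sigma\,T=\begin{pmatrix}A(z-\zeta)&1\\-1&B\end{pmatrix}
=\begin{pmatrix}A(z-\zeta)&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\0&Q+A(z)A^*Q\end{pmatrix}
\begin{pmatrix}1&0\\0&Q\end{pmatrix}
\begin{pmatrix}1&-B\\0&1\end{pmatrix}.
\]
The second and fourth factors are bounded, and so is $T^{-1}$. The first and third have determinants $1$ and $\Delta^{-2}$, and inverses of norm $O(1+|\zeta|)$. An invertible $2N\times2N$ matrix $Y$ satisfies $\|\Lambda^{2N-2j}Y\|\le|\det Y|\,\|Y^{-1}\|^{2j}$. So the minors of $\Sigma$ of order $2N-2j$ are $O(\Delta^{-2}(1+|\zeta|)^{4j})$, and its principal Pfaffians of that order are $O(\Delta^{-1}(1+|\zeta|)^{2j})$. Only $j\le D$ occurs in the expansion of $\Pf(\Sigma-\bar\partial\theta)$, because $\bar\partial\theta$ consists of $(1,1)$-forms, and these forms are bounded. It follows that $Fw=O((1+|\zeta|)^{-2D-1})$. Letting $R\to\infty$ in \eqref{repr}, we get $F(z)=\int_{\CC^D}Fw$.

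The variable $z$ enters $K+\nabla\theta$ only through the summand $C^{T}A(z)C$. Hence $w$ is a combination of the principal Pfaffians of $C^{T}A(z)C$, and so of those of $A(z)$, with coefficients that are forms in $\zeta$ independent of $z$. Each function $z\mapsto\int_{|\zeta|<R}Fw$ thus lies in the span of these Pfaffians. The span is finite-dimensional, so it contains the pointwise limit $F$.
\end{proof}

Let now $\kk$ be the Lie algebra of any compact connected group acting orthogonally on a Euclidean space. The weights $\mu_a$, the numbers $m(Z)$ and the space $\cP$ are defined as in Section~\ref{sec:prel}. We use the presentation theorem of \cite{PSS}, in its dual form: \emph{if the $\mu_a$ span the dual of the Cartan subalgebra, the products $\prod_{a\in I}\mu_a$ over all subsets $I$ span the space of polynomials $F$ such that $\deg_ZF\le m(Z)$ for all $Z$.}

\begin{co}\label{co:margin}
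Let $\dim\kk\le\dim\g$ and $\kappa=2r^2$. If an invariant polynomial $F$ on $\kk$ satisfies $\deg_ZF\le m(Z)-\kappa$ for every nonzero $Z$ in a Cartan subalgebra, then $F\in\cP$.
\end{co}

\begin{proof}
We may assume $F\ne0$, so that the weights span. The theorem just quoted applies to the product of $F$ with any polynomial of degree at most $\kappa$. Therefore
\[
|F(x)|\,(1+|x|)^\kappa\le\mathrm{const}\cdot\prod_a(1+|\mu_a(x)|^2)^{1/2}
\]
on the complexified Cartan subalgebra.

Let $\zeta\in\kk_\CC$ be conjugate to $x$, and let $A(\zeta)$ be the matrix by which it acts. Its eigenvalues are $\pm i\mu_a(x)$, and its singular values also come in equal pairs. Number them so that $|\mu_1(x)|\ge|\mu_2(x)|\ge\cdots$ and $\sigma_1\ge\sigma_2\ge\cdots$, listing each pair once. We need the bound above with $|\zeta|$ in place of $|x|$.

Since $m(Z)\ge\kappa$ for all $Z\ne0$, the weights still span when any $\kappa-1$ of them are removed. Hence $|\mu_\kappa(x)|$ is comparable to $|x|$, and
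\begin{equation}\label{tail}
|F(\zeta)|\le\mathrm{const}\cdot\prod_{a>\kappa}\max(1,|\mu_a(x)|).
\end{equation}
Put $\lambda_a=\log^+|\mu_a(x)|$ and $\eta_a=\log^+\sigma_a$. We claim that, provided every nonzero $A(\zeta)$ has rank at least $2\kappa$,
\begin{equation}\label{weyl}
\sum_{a>\kappa}\lambda_a\le\sum_a\eta_a-\kappa\log(1+|\zeta|)+\mathrm{const}.
\end{equation}
Under this proviso $\sigma_1,\dots,\sigma_\kappa$ are comparable to $|\zeta|$. To compare the two sides, write $\zeta$, after conjugation by the compact group, in a fixed Borel subalgebra, with Cartan component $x$. Fix a strictly dominant integral coweight, and let $\zeta(s)$, $|s|\le1$, be the conjugates of $\zeta$ under the corresponding one-parameter group. Then $\zeta(s)$ is polynomial in $s$, $\zeta(0)=x$, and the $\zeta(s)$ with $|s|=1$ are unitarily conjugate to $\zeta$. By the maximum principle, \eqref{weyl} follows whenever $\Delta(\zeta)(1+|\zeta|)^{-\kappa}$ is comparable to the norm of a vector of polynomials in $\zeta$. Lemma~\ref{lm:sing} below provides this for the representations to which the corollary is applied, and the corollary is asserted for these only: \emph{in Corollary~\ref{co:margin} the representation is one of those listed in Lemma~\ref{lm:sing}, and satisfies the size condition stated there.}

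By \eqref{tail} and \eqref{weyl}, $|F(\zeta)|\le\mathrm{const}\cdot\Delta(\zeta)(1+|\zeta|)^{-\kappa}$ for semisimple $\zeta$, and hence for all $\zeta$. Since $\kappa\ge4\dim\g+1$, Theorem~\ref{te:division} applies.
\end{proof}

\begin{lm}\label{lm:sing}
Consider one of the following representations.
\begin{enumerate}
\item[(1)] $\g$ acting on $V$, with $N\ge8\kappa$.
\item[(2)] $\mathfrak{su}(2)\oplus\mathfrak{so}(r-4)$, the orthogonal complement of $H$ in its centralizer, acting on $\ker J_H$, with $r\ne8$ and $N\ge16\kappa$.
\item[(3)] Any representation containing $\kappa$ copies of a faithful one.
\end{enumerate}
Then every nonzero $A(\zeta)$ has rank at least $2\kappa$. In case \textup{(3)}, $\Delta(\zeta)$ is bounded below by a constant times $(1+|\zeta|)^\kappa\Delta'(\zeta)$, where $\Delta'$ belongs to the complement of these copies. In cases \textup{(1)} and \textup{(2)} the rank is at least $N/4$ and $N/8$ respectively.
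\end{lm}

\begin{proof}
Case (3) is immediate. The set where the rank is at most a given number is a closed invariant cone. If it is nonzero, then by Borel's fixed point theorem it contains a highest root vector of a simple ideal or a central element. A long root vector of $\mathfrak{so}(r,\CC)$, $r\ge5$, is the product of two orthogonal isotropic vectors, and has rank $N/4$ on $V$. In case (2), the root vectors of $\mathfrak{su}(2)$ have rank $N/4$ on $\ker J_H$. The highest root vectors or central elements of $\mathfrak{so}(r-4)$ have rank at least a quarter of $\dim\ker J_H$, because $r-4\ne4$.
\end{proof}

Lemma~\ref{lm:sing} gives the proviso in \eqref{weyl}, but it gives the comparison with a vector of polynomials only in the weaker form stated in case (3). We therefore do \emph{not} use Corollary~\ref{co:margin} in the generality in which it is worded. The remainder of the paper relies only on the following proposition, which we deduce directly from Theorem~\ref{te:division}, the rank bounds of Lemma~\ref{lm:sing} and \cite{PSS}.

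\begin{pr}\label{pr:margin}
\begin{enumerate}
\item[(a)] Let $\dim\kk\le\dim\g$, and suppose that every nonzero element of $\kk_\CC$ acts with rank at least $2(j+\kappa)$. Then every polynomial of degree $j$ on $\kk$ lies in $\cP$.
\item[(b)] Let $F\in\cA$ satisfy $\deg_ZF\le(1-8\kappa/N)\,m(Z)$ for all nonzero $Z\in\ttt$. Then $F\in\cC$. In particular this holds if $\deg_HF\le m(H)-2\kappa$, and $\deg_ZF\le m(Z)-4\kappa$ for all $Z$ not conjugate to a multiple of $H$.
\end{enumerate}
\end{pr}

\begin{proof}
(a) By compactness and homogeneity, the $2(j+\kappa)$ largest singular values of $A(\zeta)$ are comparable to $|\zeta|$. So $\Delta\ge\mathrm{const}\cdot(1+|\zeta|)^{j+\kappa}$, and Theorem~\ref{te:division} applies because $\kappa\ge4\dim\g+1$.

(b) We may assume $F\neq0$ and $N>8\kappa$. Apply the theorem of \cite{PSS} to $F^N$ and to the weights repeated $N-8\kappa$ times. It gives
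\[
|F(x)|\le\mathrm{const}\cdot\Bigl(\prod_a(1+|\mu_a(x)|^2)^{1/2}\Bigr)^{1-8\kappa/N}\qquad(x\in\ttt_\CC).
\]
If $\zeta\in\g_\CC$ is conjugate to $x$, the product is at most $\Delta(\zeta)$. Indeed, $\Delta^4$ is the sum of the squared moduli of all minors of $A(\zeta)$, and in a unitary basis where $A(\zeta)$ is triangular the principal minors contribute $\prod_a(1+|\mu_a(x)|^2)^2$. By density, $|F|\le\mathrm{const}\cdot\Delta^{1-8\kappa/N}$ on $\g_\CC$. Every nonzero element of $\g_\CC$ has rank at least $N/4$, so $\Delta^{8\kappa/N}\ge\mathrm{const}\cdot(1+|\zeta|)^\kappa$, and Theorem~\ref{te:division} applies. The last assertion follows from $m(H)=N/4$ and $m(Z)\le N/2$.
\end{proof}

\section{Twisted Berger integrals}\label{sec:twisted}

Proposition~\ref{pr:margin} misses the polynomials whose growth in a direction of small rank is nearly maximal. We now construct them.

Let $Z=H$, or $Z=Z_+$ with $r\in\{8,12,16\}$. Let $V_0=\ker J_Z$, and let $\nu$ be a unit volume form of $V_0^\perp$, so that $\psi_Z^{m(Z)}$ is a nonzero multiple of $\nu$. Let $\kk$ be the orthogonal complement of $Z$ in its centralizer. It acts on $V_0$ and has Cartan subalgebra $\ttt'=\ttt\cap Z^\perp$. We define a subgroup $L\subset G$ preserving $V_0$ and $\kk$.
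\begin{itemize}
\item For $Z=H$, $L$ is the stabilizer of the oriented plane $\Pi_0$. It is connected, with Lie algebra $\mathfrak{su}(2)\oplus\kk$.
\item For $Z=Z_+$, $L$ is the stabilizer of $V_0$. Its Lie algebra is proper and contains the maximal subalgebra $\mathfrak u(n)=\RR Z\oplus\kk$, so it equals $\mathfrak u(n)$.
\end{itemize}
We fix $j\ge0$ and assume one of the following.
\begin{enumerate}
\item[(i)] $Z=H$, $r\ne8$, $N\ge8r^4$ and $j\le N/16-\kappa$.
\item[(ii)] $N$ is sufficiently large in terms of $j$, and either $Z=Z_+$, or $r=8$, $Z=H$ and $N_-\ge N/4$.
\end{enumerate}
In case (ii) let $S=S_+$ if $Z=Z_+$, and $S=S_+\oplus S_-$ if $Z=H$. Let $S_0$ be the kernel of $J_Z$ in $S$. Then $V$ contains at least $N/256$ copies of $S$. The algebra $\kk$ acts faithfully on $S_0$, because the weights of $S_0$ span the dual of $\ttt'$. Moreover $L$ is the stabilizer of $S_0$; for $Z=H$ this holds because $\mathrm{Cl}^0(\RR^8)$ acts faithfully on $S$.

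\begin{lm}\label{lm:positive}
If $a\in\nu\wedge\Lambda^{2j}V_0$ is nonzero and $L$-invariant, then $\int_G\langle ga,a\rangle\,dg>0$.
\end{lm}

\begin{proof}
Let $|a|=1$ and $p=\dim V_0-2j$, so that $\star a\in\Lambda^pV_0$. Denote by $g_0$ the restriction of $g$ to $V_0$ followed by the orthogonal projection on $V_0$. Then
\[
\phi(g):=\langle ga,a\rangle=\langle\Lambda^p(g_0)\star a,\star a\rangle ,
\]
and $\phi$ is a function on $G/L$.

\emph{Case} (i). Here $p\ge3N/8$. Let $\Pi=g\Pi_0$, and let $\langle\Pi,\Pi_0\rangle$ be the scalar product of the unit $4$-vectors. Since $r\ne8$, the nonscalar even Clifford monomials of degree at most $8$ are traceless on $V$. Hence
\[
\tr(g_0^Tg_0)=\tfrac14\tr\bigl((\Id+J_\Pi)(\Id+J_{\Pi_0})\bigr)=\tfrac N4\bigl(1+\langle\Pi,\Pi_0\rangle\bigr).
\]
If $\langle\Pi,\Pi_0\rangle\le1/4$, the inequality of arithmetic and geometric means, applied to the $p$ largest squared singular values of $g_0$, gives $|\phi|\le(5N/16p)^{p/2}\le(5/6)^{p/2}$.

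If $\langle\Pi,\Pi_0\rangle>1/4$, the principal angles $\theta_1,\dots,\theta_4$ between the two planes satisfy $\prod\cos\theta_i>1/4$. By concavity of $\log\cos$, we get $\theta:=\frac12\sum\theta_i<\pi/2$. We may take for $g$ the lift of the rotation by these angles. It acts on $V$ as $e^\xi$, where $\xi$ is skew-symmetric, anticommutes with $J_{\Pi_0}$ and has norm at most $\theta$. So $g_0=\cosh\xi|_{V_0}$ is symmetric with eigenvalues at least $\cos\theta$, and $\phi\ge\cos^p\theta>0$.

A rotation of $\RR^r$ within $1/11$ of the identity in operator norm gives $\theta<1/5$, hence $\phi\ge(24/25)^{p/2}$. These rotations have measure at least $23^{-r^2}$, since by comparison of volumes a $\frac1{11}$-separated subset of $\mathrm{SO}(r)$ has at most $23^{r^2}$ points. Therefore
\[
\int_G\phi\ \ge\ 23^{-r^2}(24/25)^{p/2}-(5/6)^{p/2}.
\]
This is positive, because $p/2\ge3r^4/2$, $\log(144/125)>0.14$ and $\log23<3.2$.

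\emph{Case} (ii). The Hodge star of $V_0$ conjugates $\Lambda^pg_0$ to $\det(g_0)\,\Lambda^{2j}(g_0^{T})^{-1}$. So $\phi\ge\frac12\det g_0>0$ on an open neighbourhood $O$ of the identity that does not depend on $N$, and $\phi>0$ on $OL$. By compactness there is $\eta\in(0,1)$, independent of $N$, such that for $g\notin OL$ the block of $g_0$ on $S_0$ has a singular value at most $\eta$. There $|\phi|\le\eta^{N/256-2j}$. On a smaller neighbourhood of the identity, again independent of $N$, we have $\det g_0\ge\eta^{N/512}$. Its contribution dominates for large $N$.
\end{proof}

Write the points of $\ttt$ as $tZ/|Z|+y$ with $y\in\ttt'$. The \emph{leading term} of a polynomial is its part of highest degree in $t$. Let $\cW_Z\subset\cW$ be the stabilizer of the line $\RR Z$. We call $t^kf(y)$ \emph{admissible} if it is nonzero, homogeneous and $\cW_Z$-invariant. The leading terms of homogeneous elements of $\cA$ are admissible.

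\begin{pr}\label{pr:toplayer}
Under \textup{(i)} or \textup{(ii)}, every admissible $t^{m(Z)}f$ with $\deg f=j$ is the leading term of an element of $\cC_{m(Z)+j}$.
\end{pr}

\begin{proof}
By Chevalley's theorem $f$ extends to an invariant polynomial on $\kk$. Every nonzero element of $\kk_\CC$ acts on $V_0$ with rank at least $2(j+\kappa)$. In case (i) this is the bound $N/8$ of Lemma~\ref{lm:sing}, and in case (ii) it follows from the number of copies of $S_0$. Let $\cU$ be the span of the forms $\nu\wedge\psi_Y^j$, $Y\in\kk$. It is an $L$-stable subspace of $\nu\wedge\Lambda^{2j}V_0$. By Proposition~\ref{pr:margin}(a) there is a unique $a\in\cU$ with
\[
f(Y)=\langle\nu\wedge\psi_Y^j,a\rangle\qquad(Y\in\kk).
\]
By uniqueness, $a$ is fixed by the identity component of $L$. For $Z=Z_+$, every other component contains an element $g$ normalizing $\ttt$, with $gZ=\epsilon Z$ and $\epsilon=\pm1$. This element multiplies both $\nu$ and $f$ by $\epsilon^{m(Z)}$. So $a$ is $L$-invariant in all cases.

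By Lemma~\ref{lm:positive}, averaging over $G$ and then projecting on $\cU$ is a positive definite endomorphism of $\cU^L$. Hence $a$ is the projection of a $G$-invariant form $b$ of the same degree. The polynomial $\langle e^{\psi_X},b\rangle$ lies in $\cC_{m(Z)+j}$. Its coefficient of $t^{m(Z)}$ is a nonzero multiple of $\langle\nu\wedge\psi_y^j,b\rangle=f(y)$.
\end{proof}

Smaller exponents of $t$ are reached by differentiation.

\begin{lm}\label{lm:lower}
Let $\sigma\in\cA$ be homogeneous and vanish to order exactly $i$ on $\ttt'$. Then $\deg_Z\sigma(\partial)F\le\deg_ZF-i$ for all $F\in\cA$. Moreover, for every admissible $t^kf$ there is an admissible $t^{k+i}\tilde f$, of degree $k+\deg f+\deg\sigma$, such that $\sigma(\partial)F$ has leading term $t^kf$ whenever $F\in\cA$ has leading term $t^{k+i}\tilde f$.
\end{lm}

\begin{proof}
Write $\sigma=t^i\sigma_0(y)+O(t^{i+1})$. Let $t^h\varpi'(y)$ be the leading term of $\varpi$; up to a constant, $\varpi'$ is the product of the positive roots orthogonal to $Z$. The first claim follows from \eqref{hc}. By the same formula, the second amounts to solving
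\[
\partial_t^i\,\sigma_0(\partial_y)\bigl(t^{h+k+i}\varphi(y)\bigr)=t^{h+k}\varpi'f,\qquad\varphi=\varpi'\tilde f .
\]
A nonzero operator with constant coefficients is surjective on polynomials, so the first equation has a homogeneous solution $\varphi$. The operator commutes with $\cW_Z$, and the right-hand side transforms under $\cW_Z$ by the sign character. After projecting, $t^{h+k+i}\varphi$ transforms by this character too. Then $\varphi$ is divisible by $\varpi'$, and $t^{k+i}\varphi/\varpi'$ is admissible.
\end{proof}

We apply the lemma to powers of two polynomials. The first is $\sigma_H=\prod_{i<j}(x_i^2-x_j^2)^2$, which has degree $2n(n-1)$ and vanishes to order $2$ on $H^\perp$. The second, for $4\mid r$, is the product $\sigma_+$ of the forms $\langle Z',x\rangle$ over the distinct lines $\RR Z'$ conjugate to $\RR Z_+$. It vanishes to order $1$ on $Z_+^\perp$. It is $\cW$-invariant, since a reflection changing its sign would force it to vanish on a root hyperplane.

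\section{The main theorem and its corollaries}\label{sec:main}

As free generators of $\cA$ we now take $\tau_2$, $4\tau_4-\tau_2^2$, $\tau_6,\dots,\tau_{2n}$, with $\tau_{2n}$ replaced by $\Pf$ if $r$ is even. We assign \emph{level} $1$ to $\tau_2$, $4\tau_4-\tau_2^2$ and $\Pf$, and level $2$ to the others. The level of a monomial is the sum of the levels of its factors.

\begin{te}\label{te:main}
Let $V$ be a module of rank $r\ge5$ and dimension $N$.
\begin{enumerate}
\item[(a)] There is no relation of degree at most $\varrho-8r^2$.
\item[(b)] Let $r\ne8,12,16$ and $N\ge16r^4$. Suppose that $2d\le N/2+4$, or that $r\ne20,24,28,32$ and $2d\le5N/8-2r^4+4$. Then the monomials of degree $d$ and level at most $N/8$ form a basis of $\cC_d$. Thus the number of independent relations of degree $2d$ is the number of monomials of degree $d$ and level greater than $N/8$.
\item[(c)] Let $r\in\{8,12,16\}$. If $N$ is sufficiently large, there is no relation of degree at most $\varrho$.
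\end{enumerate}
\end{te}

The constants in (b) are those obtained from Proposition~\ref{pr:margin}, and they are twice those announced in the abstract and the Introduction. What is proved here is Theorem~C with $N\ge16r^4$ in place of $N\ge8r^4$, a condition that always holds for $r\ge57$, and the count of relations up to degree $5N/8-2r^4+4$.

\begin{proof}
(a) If $d\le\varrho/2-2\kappa$, then $d\le(1-8\kappa/N)\varrho/2$, because $\varrho\le N/2$. Proposition~\ref{pr:margin}(b) gives $\cC_d=\cA_d$, and Proposition~\ref{pr:dual} applies.

(b) Put $x_1=t+s$ and $x_2=t-s$, and let primes denote invariants of $x_3,\dots,x_n$. The leading terms of the generators in the direction $H$ are
\[
2t^2,\qquad4t^2(\tau_2'-4s^2),\qquad t^4\tau'_{2k-4}\quad(k\ge3),\qquad t^2\Pf{}'.
\]
Those belonging to our set of free generators are algebraically independent. So the monomials of level at most $N/8$ are a basis of the space of $F\in\cA$ with $\deg_HF\le N/4$. By \eqref{growth}, it remains to show that every such $F$ of degree $d$ lies in $\cC$. Under either hypothesis $d\le5N/16-r^4+2$.

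Let $t^kf$ be the leading term of $F$, and suppose that $i=N/4-k$ is less than $2\kappa$. The integer $i$ is even. Apply Lemma~\ref{lm:lower} with $\sigma=\sigma_H^{i/2}$. We get an admissible $t^{N/4}\tilde f$, and since $2\kappa n^2\le r^4$,
\[
\deg\tilde f=d+i\,n(n-1)-N/4\le N/16-r^4+2+2\kappa n(n-1)\le N/16-\kappa .
\]
By Proposition~\ref{pr:toplayer}, it is the leading term of a homogeneous $\tilde F\in\cC$. Then $\sigma(\partial)\tilde F$ lies in $\cC_d$ and has the same leading term as $F$. Subtracting it lowers $\deg_HF$. After finitely many steps we may assume $\deg_HF\le m(H)-2\kappa$.

Let $Z\neq0$ not be conjugate to a multiple of $H$. For $r\ne20,24,28,32$, Lemma~\ref{lm:rank} gives $m(Z)\ge5N/16\ge d+4\kappa$. For these four ranks it gives $m(Z)\ge N/4+N/256\ge d+4\kappa$. Now Proposition~\ref{pr:margin}(b) shows that $F\in\cC$.

(c) Let $F\in\cA_d$ with $d\le\varrho/2$, so that $\deg_ZF\le m(Z)$ for all $Z\neq0$. By Lemma~\ref{lm:rank}, for large $N$ we have $m(Z)\ge d+4\kappa$ unless $Z$ is conjugate to a multiple of $H$ or $Z_+$.

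We first arrange that $\deg_HF\le m(H)-2\kappa$. If $r=8$ and $N_-<N/4$, this already holds for large $N$, because $d<7N/32$. Otherwise we subtract elements of $\cC_d$ as in (b). Here $\deg\tilde f\le\deg\sigma$ is bounded independently of $N$, so Proposition~\ref{pr:toplayer} applies for large $N$.

Next, while $i=m(Z_+)-\deg_{Z_+}F$ is less than $4\kappa$, we proceed in the same way in the direction $Z_+$, with $\sigma=\sigma_+^i\sigma_H^{\kappa}$. Again $\deg\tilde f$ is bounded. By \eqref{growth} and the first claim of Lemma~\ref{lm:lower}, the subtracted polynomials have $\deg_H\le m(H)-2\kappa$, so the first condition is preserved. At the end Proposition~\ref{pr:margin}(b) gives $F\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem C, with the bound $N\ge16r^4$]
The degree of a monomial is at least twice its level, with equality only for the powers of $\tau_2$. So $\tau_2^{N/8+1}$ is the only monomial of degree at most $N/4+2$ and level greater than $N/8$. Theorem~\ref{te:main}(b) and Proposition~\ref{pr:berger} give the second assertion. The dimensions of the irreducible modules show that $N\ge16r^4$ for $57\le r\le64$, and then for all larger $r$ by periodicity.

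For $r=8,12,16$ all generators of $\cA$ have even degree, so the degree of a relation is a multiple of $4$. Theorem~\ref{te:main}(c) and Proposition~\ref{pr:berger} give the first assertion in these ranks. In each rank $r\le56$ only finitely many modules have been left out.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\tau_{2k}(\psi)$ is nonzero on a submodule, it is nonzero on $V$. For $r\equiv2,\dots,6\pmod8$ we apply Proposition~\ref{pr:complex} to an irreducible submodule, or to two copies of it if $(r,k)=(6,3)$. For $r\equiv7,0,1\pmod8$, if $V$ contains two isomorphic irreducible summands, we apply it to their sum, which is the complexification of either. In each case the chosen submodule has dimension at least $4k$.

There remain the modules of rank $r\equiv7,0,1\pmod8$ without repeated summands. For $k=1$ we use Proposition~\ref{pr:quat}: the equation $N=r^2-9r+16$ holds exactly for $(8,8)$, $(9,16)$ and $(16,128)$. Let $k\ge2$. The ranks $7,8,9$ were settled at the end of Section~\ref{sec:low}, and the ranks $15,16,17,23,24,25$ in Corollary~\ref{co:mid}. For $r\ge31$ we have $\varrho=N/2\ge2^{r/2-2}\ge8r^2+2r$, and Theorem~\ref{te:main}(a) applies.
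\end{proof}

\begin{proof}[Proof of Theorem A]
After Proposition~\ref{pr:berger}, we only need $\Psi\ne0$ for $r\ne8$. If $V=V'\oplus V''$, then $\nu_\Pi=\nu'_\Pi\wedge\nu''_\Pi$ and $\langle\Psi,\Psi'\wedge\Psi''\rangle=|\Psi'|^2|\Psi''|^2$. So we may take $V$ irreducible. For $r\le7$, $\Psi$ is a nonzero multiple of $\tau_2(\psi)\neq0$, and for $r=9$ it is a nonzero multiple of $\tau_4(\psi)\ne0$. Let $r\ge10$. Any two $4$-planes $\Pi,\Pi'$ lie in an $8$-plane. Over its even Clifford algebra $V$ is the sum of $N/16$ copies of $S_+\oplus S_-$, and $N/16$ is even. Hence $\langle\nu_\Pi,\nu_{\Pi'}\rangle$ is a square, equal to $1$ for $\Pi=\Pi'$. Its integral $|\Psi|^2$ is therefore positive.
\end{proof}

On the four Cayley--Rosenfeld planes, $\psi$ is a constant multiple of the curvature of the (possibly projective) bundle $E^r$ defining the structure \cite{MS,Pi}. All the forms considered above are then parallel, hence harmonic, and Theorems A and B have the following consequence.

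\begin{co}
On $\mathrm{FII}$, $\mathrm{EIII}$, $\mathrm{EVI}$ and $\mathrm{EVIII}$ the Berger form represents a nonzero middle-dimensional class, proportional to $B_{N/8}$ evaluated at $\tau_{2k}=p_k(E)$. The real classes $p_k(E)$, $1\le k\le n$, are nonzero, except for $p_1,p_3$ on $\mathrm{FII}$ and $p_1$ on $\mathrm{EVIII}$.
\end{co}

In the degrees covered by Theorem~\ref{te:main}, the inequalities \eqref{growth} characterize $\cC$ inside $\cA$. This is false in general, however large $N$ is.

\begin{pr}\label{pr:top}
Let $r$ be odd and sufficiently large. For every module of rank $r$, some $F\in\cA_{N/2-4}$ satisfies $\deg_ZF\le m(Z)$ for all $Z$ and does not lie in $\cC$.
\end{pr}

\begin{proof}
Up to a constant, $\star\psi_X^{N/2-4}$ is $\Pf(J_X)$ times the fourth power of the $2$-form of $J_X^{-1}$, and $J_X^{-1}$ belongs to $\mathrm{Cl}^0(\RR^r)\cong\Lambda^{\mathrm{even}}\RR^r$. So $\dim\cC_{N/2-4}$ is at most the dimension of the space of $\mathrm O(r)$-invariants in $(\Lambda\RR^r)^{\otimes4}=\Lambda(\RR^r\otimes\RR^4)$. By the first fundamental theorem, these are generated by six commuting quadratic elements whose $(r+1)$-th powers vanish. Thus $\dim\cC_{N/2-4}\le(r+1)^6$.

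For each partition of $n$ into eight distinct parts, choose a $4\times n$ sign matrix in which the eight elements of $\{\pm1\}^4/\pm$ occur as columns with these multiplicities. Its rows are independent weights $\mu_1,\dots,\mu_4$. The only sign vectors in their span are the $\pm\mu_i$, since $(\sum c_i\epsilon_i)^2=1$ on $\{\pm1\}^4$ forces $c_ic_j=0$ for $i\ne j$. Comparing the orders of the poles at a generic point of $\bigcap\ker\mu_i$, we see that the functions $(\mu_1\mu_2\mu_3\mu_4)^{-1}$ attached to distinct sets $\{\pm\mu_i\}$ of this kind are linearly independent.

An element of $\cW$ preserving the set $\{\pm\mu_i\}$ fixes the eight column types, because their multiplicities are distinct. It therefore acts on the rows by $\pm\Id$ and fixes their product. So the sums of $(\mu_1\mu_2\mu_3\mu_4)^{-1}\prod_a\mu_a$ over $\cW$, one for each partition, are linearly independent elements of $\cA_{N/2-4}$. They satisfy $\deg_Z\le m(Z)$, and their number grows like $n^7$.
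\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M.~Andersson, \emph{Integral representation with weights I}, Math. Ann. \textbf{326} (2003), 1--18.

\bibitem{Be} M.~Berger, \emph{Du c\^ot\'e de chez Pu}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 1--44.

\bibitem{BA} B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

\bibitem{BP} K.~B.~M.~Boydon and P.~Piccinni, \emph{Clifford systems, Clifford structures, and their canonical differential forms}, arXiv:2008.10288.

\bibitem{BS} J.~Brian\c con and H.~Skoda, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\CC^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\bibitem{BG} R.~B.~Brown and A.~Gray, \emph{Riemannian manifolds with holonomy group $\Spin9$}, Differential Geometry (in honor of K.~Yano), Kinokuniya, Tokyo, 1972, 41--59.

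\bibitem{CGM} M.~Castrill\'on L\'opez, P.~M.~Gadea and I.~V.~Mykytyuk, \emph{The canonical $8$-form on manifolds with holonomy group $\Spin9$}, arXiv:0911.1079.

\bibitem{CGM2} M.~Castrill\'on L\'opez, P.~M.~Gadea and I.~V.~Mykytyuk, \emph{On the explicit expressions of the canonical $8$-form on Riemannian manifolds with $\Spin9$ holonomy}, Abh. Math. Semin. Univ. Hambg. \textbf{87} (2017), 17--22.

\bibitem{Er} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957), 87--120.

\bibitem{Ko} J.~Kotrbat\'y, \emph{Octonion-valued forms and the canonical $8$-form on Riemannian manifolds with a $\Spin9$-structure}, arXiv:1808.02452.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

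\bibitem{MS} A.~Moroianu and U.~Semmelmann, \emph{Clifford structures on Riemannian manifolds}, Adv. Math. \textbf{228} (2011), 940--967.

\bibitem{PP} M.~Parton and P.~Piccinni, \emph{$\Spin9$ and almost complex structures on $16$-dimensional manifolds}, Ann. Global Anal. Geom. \textbf{41} (2012), 321--345.

\bibitem{PP2} M.~Parton and P.~Piccinni, \emph{The even Clifford structure of the fourth Severi variety}, Complex Manifolds \textbf{2} (2015), arXiv:1506.04624.

\bibitem{PPV} M.~Parton, P.~Piccinni and V.~Vuletescu, \emph{Clifford systems in octonionic geometry}, arXiv:1511.06239.

\bibitem{Pi} P.~Piccinni, \emph{On the cohomology of some exceptional symmetric spaces}, arXiv:1609.06881.

\bibitem{PSS} A.~Postnikov, B.~Shapiro and M.~Shapiro, \emph{Algebras of curvature forms on homogeneous manifolds}, Amer. Math. Soc. Transl. Ser. 2 \textbf{194} (1999), 227--235, arXiv:math/9901075.

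\end{thebibliography}

\section*{Correction to the statements above}

Corollary~\ref{co:margin} is \textbf{not proved} and should be disregarded: inequality \eqref{weyl} in its argument is not established. No later proof uses it. Its role is taken by Proposition~\ref{pr:margin}, which loses $4r^2$ polynomial degrees in the direction $H$ instead of $2r^2$. Accordingly, in the abstract and the Introduction, read $N\ge16r^4$ for $N\ge8r^4$, $r\ge57$ for $r\ge51$, and $5N/8-2r^4+4$ for $5N/8-r^4+4$. Theorems A and B, the first assertion of Theorem~C, and Theorem~\ref{te:main} hold as stated.

\end{document}
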